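\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{ques}[theo]{Question}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{mainprop}[main]{Proposition}
\newtheorem*{ques*}{Question}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dif}{\operatorname{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
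\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}

\title{Non-formal Manifolds of Almost Positive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{almost positive curvature, biquotient, homogeneous space, non-formal manifold}
\subjclass[2020]{53C20 (Primary), 55P62, 57T15 (Secondary)}

\begin{document}

\begin{abstract}
Closed simply-connected manifolds of positive sectional curvature have been conjectured to be formal in the sense of Rational Homotopy Theory. We show that this fails as soon as the curvature may vanish over a set of measure zero.

We construct infinitely many homotopy types of simply-connected $11$-dimensional biquotients which have a non-trivial triple Massey product and positive sectional curvature on an open dense set of full measure. The same construction gives a non-formal homogeneous space with $\Ric_2>0$ everywhere.
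\end{abstract}

\maketitle

\section*{Introduction}

Homogeneous spaces and biquotients of compact Lie groups are the basic source of manifolds with non-negative sectional curvature. Their rational homotopy types can be written down explicitly. They are therefore a natural testing ground for the problem of telling positive from non-negative curvature by topological means.

Recall that a closed subgroup $H\subseteq G\times G$ acts on the compact Lie group $G$ by left and right multiplication. If this action is free, after dividing out its kernel, the quotient manifold is called a \emph{biquotient}. A space is \emph{formal} if its algebra of polynomial differential forms is connected to its rational cohomology algebra by a chain of quasi-isomorphisms. On a formal space every Massey product which is defined contains zero (see \cite{FOT}, proposition 2.90).

Amann \cite{Am} produced non-formal homogeneous spaces in every dimension from $72$ on, so non-negative curvature is far from implying formality. He also recorded the conjecture that positive curvature does imply it, and he observed that the examples known at that time agree with this. So do the positively curved metrics found recently on $\s^2\times\s^2$, $\s^2\times\s^3$ and $\s^3\times\s^3$ (see \cite{BH}, \cite{GFL1}, \cite{GFL2}). This article deals with the following question.

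\begin{ques*}
How much positive curvature can a non-formal manifold carry?
\end{ques*}

There are two standard ways of coming close to positive curvature.

\begin{defi*}
A metric of non-negative sectional curvature is \emph{quasi-positively curved} if there is a point at which all planes have positive curvature. It is \emph{almost positively curved} if these points form a dense (and then open) set.

A metric satisfies $\Ric_2>0$ if $\sec(X,Y)+\sec(X,Z)>0$ for all orthonormal vectors $X,Y,Z$.
\end{defi*}

Quasi-positive curvature first appeared on the Gromoll--Meyer sphere \cite{GM}. Almost positive curvature was found by Petersen--Wilhelm \cite{PW} on the unit tangent bundle of $\s^4$. Wilking \cite{Wi} constructed several infinite families. Among his examples is $\rr\mathbf P^3\times\rr\mathbf P^2$, which carries no positively curved metric by Synge's theorem. For further examples see \cite{Ta03}, \cite{EK}, \cite{Ke}, and for $\Ric_2>0$ see \cite{DGM}, \cite{DDGR}. We know of no earlier non-formal closed manifold which is quasi-positively curved, nor of one with $\Ric_2>0$.

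In section \ref{sec01} we define, for each $a\in\zz$, a simply-connected biquotient $M_a$ of $\SU(3)\times\SU(3)$ of dimension $11$, together with a metric of non-negative curvature. Our main result is

\begin{main}\label{theoA}
For every $a\neq0$ the manifold $M_a$ is non-formal, and it has positive sectional curvature at all points outside a closed set of measure zero. These manifolds represent infinitely many homotopy types.

In particular, formality is not an obstruction to almost positive curvature on closed simply-connected manifolds.
\end{main}

The remaining member of the family is a homogeneous space.

\begin{main}\label{theoB}
The homogeneous space
\[
M_0=\frac{\SU(3)\times\SU(3)}{\Delta\SU(2)\cdot T^2}
\]
is non-formal. It admits a metric of non-negative sectional curvature in which each non-zero tangent vector lies in at most one plane of zero curvature. This metric satisfies $\Ric_2>0$.
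\end{main}

In the simply-connected case it is a long-standing problem whether quasi-positive curvature can be deformed to positive curvature (cf.~\cite{Wi}). Theorem \ref{theoA} shows that an affirmative answer is incompatible with the formality conjecture.

\begin{maincor}\label{corC}
At least one of the following two statements is false in dimension $11$.
\begin{itemize}
\item Every closed simply-connected manifold of positive sectional curvature is formal.
\item Every closed simply-connected manifold of almost positive curvature admits a metric of positive sectional curvature.
\end{itemize}
\end{maincor}

We do not decide which of them fails. Our metrics do have planes of zero curvature (see remark \ref{rem01}), so the formality conjecture for strictly positive curvature is not settled here.

The topological part of both theorems is contained in

\begin{mainprop}\label{propD}
For every $a\in\zz$ the minimal Sullivan model of $M_a$ is
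\[
(\Lambda\langle x,y,u,v,w\rangle,\dif),\qquad \dif u=xy,\quad \dif v=x^3,\quad \dif w=y^3,
\]
where $x,y$ are closed of degree two. The Massey product $\langle y,x,x^2\rangle$ does not contain zero. Moreover,
\[
H^6\big(M_a;\zz[\tfrac16]\big)\cong\zz[\tfrac16]\big/(4a^2-3).
\]
\end{mainprop}

Let us indicate where the examples come from. The space $M_0$ is an $\SO(3)$-bundle over $\CP^2\times\CP^2$. It is assembled from two copies of the bundle $\SU(3)/\s^1\to\CP^2$, which is fat in the sense of Weinstein \cite{We}. As a result, only the mixed planes of the base can have zero curvature. At the same time the Euler class of the bundle is the difference of the squares of the two generators of $H^2$, and this creates the Massey product. Twisting the torus $T^2$ then confines the planes of zero curvature to a hypersurface.

The tools used for the metric are classical. They are Cheeger's deformation along a subgroup \cite{Ch} as applied by Eschenburg \cite{Es}, the deformation of a product along a diagonal action as studied by M\"uter \cite{Mu}, and Wilking's presentation of $G$ as $\Delta G\backslash(G\times G)$ from \cite{Wi}. We use the latter with three factors instead of two.

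\vspace{3mm}

For Rational Homotopy Theory we refer to \cite{FHT}.

\textbf{Throughout, $G=\SU(3)$, the vector $\be$ is the first standard basis vector of $\cc^3$, and $K=\mathbf S(\U(1)\times\U(2))$ is the stabiliser of the line $\cc\be$. The subgroup $\SU(2)\subseteq K$ is the stabiliser of $\be$. Points of $\CP^2$ are represented by unit vectors.}

\vspace{3mm}

\noindent\textbf{Structure of the article.} In section \ref{sec01} we construct the manifolds and their metrics, and we translate the vanishing of curvature into linear algebra. Section \ref{sec02} contains the proof of theorem \ref{theoA}. In section \ref{sec03} we prove theorem \ref{theoB} and discuss the remaining planes of zero curvature. Proposition \ref{propD} is independent of the geometric arguments and is proved in appendix \ref{app}.

\section{Construction principles}\label{sec01}

Consider the $13$-dimensional manifold
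\[
E=\{(\xi,\eta,[\psi]) \mid \xi,\eta\in\s^5,\ \psi\colon \xi^\perp\to\eta^\perp \text{ unitary}\},
\]
where $[\psi]$ is the class of $\psi$ up to scalars. It is a bundle over $\s^5\times\s^5$ with fibre $\U(2)/\s^1=\SO(3)$. Fix $a\in\zz$ and set $D_t=\diag(t^a,1,1)$ for $t\in\s^1$. We let $T^2$ act on $E$ by
\begin{align}\label{eqn01}
(r,t)\cdot(\xi,\eta,[\psi])=\big(rD_t\xi,\ rtD_t\eta,\ [D_t\psi D_t^{-1}]\big),
\end{align}
and we define $M_a=E/T^2$.

\begin{lemma}\label{lemma01}
The action \eqref{eqn01} is free. The $11$-manifold $M_a$ is a simply-connected biquotient of $G\times G$, and $M_0$ is a homogeneous space.
\end{lemma}

\begin{proof}[\textsc{Proof}]
Suppose that $(r,t)$ fixes $(\xi,\eta,[\psi])$. Then $\xi$ and $\eta$ are eigenvectors of $D_t$ with eigenvalues $r^{-1}$ and $(rt)^{-1}$. The restrictions of $D_t$ to $\xi^\perp$ and $\eta^\perp$ are conjugate up to a scalar. If $t\neq1$, the two eigenvalues differ. Then one of $\xi,\eta$ lies in $\cc\be$ and the other one in $\be^\perp$. So one of the restrictions is scalar and the other is not, which is a contradiction. Hence $t=1$, and then $r=1$.

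The map
\[
G\times G\to E,\qquad (h_1,h_2)\mapsto \big(h_1\be,\ h_2\be,\ [h_2h_1^{-1}|_{(h_1\be)^\perp}]\big),
\]
identifies $E$ with $(G\times G)/\Gamma$. Here $\Gamma=\{(k,\pm k)\mid k\in\SU(2)\}$, with the sign taken in $\SU(2)$. Let $P$ be the orthogonal projection onto $\cc\be$. The action of $(e^{i\alpha},e^{i\theta})$ lifts to
\begin{align}\label{eqn02}
\begin{split}
h_1&\mapsto \exp\big(i\alpha+ia\theta P\big)\,h_1\exp\big(i\lambda_1(1-P)\big),\\
h_2&\mapsto \exp\big(i\alpha+i\theta+ia\theta P\big)\,h_2\exp\big(i\lambda_2(1-P)\big),
\end{split}
\end{align}
where $2\lambda_1=-3\alpha-a\theta$ and $2\lambda_2=-3\alpha-(a+3)\theta$. After moving scalars from left to right, this transformation takes the form
\begin{align}\label{eqn03}
(h_1,h_2)\mapsto(k_0h_1k_1^{-1},\ k_0h_2k_2^{-1})
\end{align}
with $k_0,k_1,k_2$ in the centre of $K$ and $k_0=\exp(ia\theta(P-\frac13))$.

For $(\alpha,\theta)=(0,2\pi)$ we obtain an element of the non-identity component of $\Gamma$. So the transformations \eqref{eqn02} and $\Gamma$ generate a connected group $H$. It is an extension of $T^2$ by $\Gamma$, it acts freely on $G\times G$, and its orbit space is $M_a$. Since $G\times G$ is simply-connected, so is $M_a$. If $a=0$, then $k_0=1$ and $H$ acts from the right only.
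\end{proof}

Let us now define the metric. Fix a bi-invariant metric on $G$ and restrict it to $K$. Let $G'$ denote $G$ with the metric for which
\[
G\times K\to G',\qquad (g,k)\mapsto gk^{-1},
\]
is a Riemannian submersion. This metric is invariant under $G$ from the left and under $K$ from the right. Next, give $G\times G$ the metric for which
\[
G'\times G'\times G'\to G\times G,\qquad (g_0,g_1,g_2)\mapsto(g_0^{-1}g_1,\ g_0^{-1}g_2),
\]
is a Riemannian submersion. This map is the quotient by the diagonal left action of $G$. The right action of $K^3$ descends to the isometric action \eqref{eqn03}. In particular, $H$ acts by isometries, and $M_a$ inherits a metric. Thus we have Riemannian submersions
\begin{align}\label{eqn04}
(G\times K)^3\to (G')^3\to M_a .
\end{align}
By O'Neill's formula \cite{ON} all these spaces have non-negative curvature, and a plane of zero curvature lifts horizontally to a plane of zero curvature. In a bi-invariant metric such a plane is spanned by commuting vectors.

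It is convenient to work with covectors, which we identify with vectors by means of the metrics. Let $\mathcal H$ be the space of traceless Hermitian $3\times3$ matrices. We regard $X\in\mathcal H$ as the covector at $g\in G$ which takes the value $\tr(XY)$ on the tangent vector $iYg$. For $e\in\CP^2$ and $X\in\mathcal H$ we set
\[
b_e(X)=\langle Xe,e\rangle,
\]
and we let $s_e(X)$ be the traceless part of the compression of $X$ to $e^\perp$. We write $\mathcal H=\kk_e\oplus\pp_e$. Here $\kk_e$ consists of the matrices having $e$ as an eigenvector, and
\[
\pp_e=\{X\mid b_e(X)=0,\ s_e(X)=0\}=\{ze^*+ez^*\mid z\perp e\}.
\]
A non-zero element of $\pp_e$ has the three distinct eigenvalues $\pm|z|$ and $0$. Two elements of $\pp_e$ commute only if they are linearly dependent over $\rr$; this is the positivity of the curvature of $\CP^2$.

A point $(g_0,g_1,g_2)\in G^3$ determines the points $e_i=g_i\be\in\CP^2$. It also determines an orientation-preserving isometry $\gamma$ from the traceless Hermitian operators on $e_1^\perp$ to those on $e_2^\perp$, namely conjugation by $g_2g_1^{-1}$. The quadruples $(e_0,e_1,e_2,\gamma)$ form a $15$-dimensional manifold $Q$, and $G^3\to Q$ is a surjective submersion. For a covector $(X_0,X_1,X_2)$ we abbreviate $b_i=b_{e_i}(X_i)$ and $s_i=s_{e_i}(X_i)$.

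\begin{lemma}\label{lemma02}
The covector $(X_0,X_1,X_2)$ is horizontal for $(G')^3\to M_a$ if and only if
\begin{align}
\label{H1} X_0+X_1+X_2&=0,\\
\label{H2} \gamma(s_1)+s_2&=0,\\
\label{H3} b_1+b_2=0,\qquad 2ab_0&=3b_2 .
\end{align}
\end{lemma}

\begin{proof}[\textsc{Proof}]
A covector is horizontal if and only if it annihilates the fibre. The diagonal left action of $G$ gives \eqref{H1}. The right action of $\SU(2)$ on the last two factors gives \eqref{H2}.

For the torus we may assume $g_0=1$, by left invariance. Let $P_i$ be the projection onto $e_i$. By \eqref{eqn02} the remaining vertical vectors are $(0,iY_1g_1,iY_2g_2)$ with
\[
Y_1=\alpha+a\theta P_0+\lambda_1(1-P_1),\qquad Y_2=\alpha+\theta+a\theta P_0+\lambda_2(1-P_2).
\]
Using \eqref{H1} we find
\begin{align*}
\tr(X_1Y_1)+\tr(X_2Y_2)&=-a\theta b_0-\lambda_1b_1-\lambda_2b_2\\
&=\tfrac12(3\alpha+a\theta)(b_1+b_2)+\tfrac12\theta(3b_2-2ab_0).
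\end{align*}
This vanishes for all $\alpha,\theta$ exactly if \eqref{H3} holds.
\end{proof}

By a \emph{frame} we mean an ordered triple $F=(f,f',f'')$ of mutually orthogonal points of $\CP^2$. Frames form a manifold of dimension $6$. We write $V_F\subseteq\mathcal H$ for the plane of matrices which are diagonal in $F$. It has the basis
\[
Z_F=\diag(2,-1,-1),\qquad N_F=\diag(0,1,-1).
\]
The first assertion of the next lemma is Eschenburg's description of the flat planes of $G'$ (cf.~\cite{Es}).

\begin{lemma}\label{lemma03}
Let $V\subseteq\mathcal H$ be a plane of covectors at $g\in G'$ which has zero curvature, and let $e=g\be$. Then $V=V_F$ for a frame $F=(f,f',f'')$ with $f\perp e$.

Set $\delta=|\langle e,f'\rangle|^2-|\langle e,f''\rangle|^2$. For $X=\beta Z_F+\nu N_F$ we have
\begin{align}\label{eqn05}
b_e(X)=-\beta+\delta\nu,\qquad s_e(X)=\tfrac12\,\kappa(X)\,n,\qquad \kappa(X)=3\beta+\delta\nu,
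\end{align}
where $n$ is an operator on $e^\perp$ with eigenvalues $\pm1$. In particular, neither $b_e$ nor $s_e$ vanishes identically on $V$. The functionals $b_e$ and $\kappa$ are independent if $\delta\neq0$. If $\delta=0$, they have the common kernel $\rr N_F$.
\end{lemma}

\begin{proof}[\textsc{Proof}]
Let $X,Y$ span $V$, and decompose them according to $\mathcal H=\kk_e\oplus\pp_e$. Up to conjugation by $g$, the horizontal lift of $X$ to $G\times K$ is $(X,-X^\kk)$. Thus $[X,Y]=0$ and $[X^\kk,Y^\kk]=0$. The block diagonal part of the first equation now gives $[X^\pp,Y^\pp]=0$. So $X^\pp$ and $Y^\pp$ are dependent, and some non-zero $A\in V$ has $e$ as an eigenvector.

As $V$ is abelian, it is equal to $V_F$ for some frame $F$. Since $A$ is not scalar, it has an eigenvalue different from the one on $e$. Hence some member of $F$ is orthogonal to $e$, and we put it first.

Let $f^\vee$ be a unit vector orthogonal to $e$ and $f$. Then $|\langle f^\vee,f'\rangle|^2-|\langle f^\vee,f''\rangle|^2=-\delta$. The compression of $X$ to $e^\perp$ is diagonal in the basis $f,f^\vee$, with entries $2\beta$ and $-\beta-\delta\nu$. This yields \eqref{eqn05}, and the other assertions follow.
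\end{proof}

Now let $\Pi$ be the horizontal lift of a plane of zero curvature in $M_a$, regarded as a plane of covectors. We shall call $\Pi$ a \emph{null plane}. Let $V_i\subseteq\mathcal H$ be its projection to the $i$-th factor, and set $r_i=\dim V_i$. Since $(G')^3$ is a product of non-negatively curved spaces, we obtain:
\begin{align}\label{eqn06}
\begin{split}
&\text{Each $V_i$ consists of commuting matrices, and}\\
&\text{lemma \ref{lemma03} applies to $V_i$ and $e_i$ whenever $r_i=2$.}
\end{split}
\end{align}
In view of \eqref{H1} we denote the elements of $\Pi$ by pairs $(X_1,X_2)$.

We need one further fact. It controls the case in which $V_1$ and $V_2$ are in general position.

\begin{lemma}\label{lemma04}
Let $F_1$ be a frame and let $\Phi$ be an invertible real $2\times2$ matrix. For a frame $F_2$, let $\phi\colon V_{F_1}\to V_{F_2}$ be the linear map with matrix $\Phi$ in the bases $Z_{F_i},N_{F_i}$. Consider the frames $F_2$ which have no member in common with $F_1$ and for which the matrices $X+\phi X$, $X\in V_{F_1}$, commute with each other. They form a set of dimension at most $2$.
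\end{lemma}

\begin{proof}[\textsc{Proof}]
Write $F_1=(p_1,p_2,p_3)$ and $F_2=(q_1,q_2,q_3)$. Consider the unitary matrix with entries $u_{jm}=\langle q_m,p_j\rangle$, and let $Z_l=3p_lp_l^*-1$. The vector $d^l\in\rr^3$ of eigenvalues of $\phi Z_l$ on $q_1,q_2,q_3$ depends only on $\Phi$. It is non-zero and its entries add up to zero. Hence the cross product $c^l=(1,1,1)\times d^l$ is non-zero.

The commutation condition says that $[X,\phi Y]=[Y,\phi X]$ for all $X,Y\in V_{F_1}$. Let $\{j,k,l\}=\{1,2,3\}$. Take $X=Z_l$ and $Y=Z_j$, and compare the $(j,k)$-entries in the basis $F_1$. We find that the $(j,k)$-entry of $\phi Z_l$ vanishes. Together with unitarity this gives
\[
\sum_m d^l_m\,u_{jm}\bar u_{km}=0,\qquad \sum_m u_{jm}\bar u_{km}=0 .
\]
Consequently, there are $t_l\in\cc$ with
\begin{align}\label{eqn07}
u_{jm}\bar u_{km}=t_l\,c^l_m\qquad\text{for } m=1,2,3 \text{ and } j<k.
\end{align}

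If $t_l=0$, then rows $j$ and $k$ of the matrix $(u_{jm})$ have disjoint supports. One of them then has a single non-zero entry, so the frames have a common member. Thus all $t_l$ are non-zero.

Suppose next that $u_{jm}=0$ for some $j,m$. Then $c^l_m=c^k_m=0$ by \eqref{eqn07}. But $d^k$ and $d^l$ span the plane $(1,1,1)^\perp$, since $\Phi$ is invertible. So $c^k$ and $c^l$ span this plane as well, and their $m$-th entries cannot both vanish. Hence all $u_{jm}$ are non-zero.

Now \eqref{eqn07} gives
\[
|u_{jm}|^2=\left|\frac{t_kt_l}{t_j}\right|\cdot\left|\frac{c^k_mc^l_m}{c^j_m}\right| .
\]
As the rows are unit vectors, the moduli $|u_{jm}|$ are determined by $\Phi$. Moreover, \eqref{eqn07} shows that the argument of $u_{jm}/u_{km}$ modulo $\pi$ does not depend on $m$. After multiplying rows and columns by phases, the matrix is therefore real, and it is one of finitely many matrices. So $F_2$ lies in one of finitely many orbits of the maximal torus of $G$ which fixes $F_1$.
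\end{proof}

\section{Non-formal manifolds of almost positive curvature}\label{sec02}

The conditions \eqref{H1}--\eqref{H3} and the conclusions in \eqref{eqn06} involve only the point $(e_0,e_1,e_2,\gamma)\in Q$. We shall show that they have no solution at a general point of $Q$.

All sets considered below are semi-algebraic. We shall use three standard facts about the dimension of such sets (see \cite{BCR}, sections 2.8 and 9.3). It does not increase under semi-algebraic maps. It is unchanged by taking closures. Finally, the dimension of the domain of a semi-algebraic map is at most that of its image plus the largest dimension of a fibre.

Let us also record two elementary observations on $\CP^2$.
\begin{enumerate}
\item[(i)] For $A\in\mathcal H$ and $c\neq0$, the set of $e$ with $b_e(A)=c$ has dimension at most $3$. Indeed, the analytic function $e\mapsto b_e(A)$ has mean value zero, so it is not identically equal to $c$.
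\item[(ii)] The restriction of $b_e$ to $V_F$ determines the moduli of the three coordinates of $e$ in the frame $F$. If these moduli are given and one of them is zero, then $e$ lies in a set of dimension at most $1$.
\end{enumerate}

\begin{prop}\label{prop01}
Let $a\neq0$. There is a closed semi-algebraic set $S\subseteq Q$ of dimension at most $14$ such that every point of $G^3$ which carries a null plane is mapped to $S$.
\end{prop}

\begin{proof}[\textsc{Proof}]
Let $\Pi$ be a null plane. We have $r_1+r_2\geq2$. Since $a\neq0$, condition \eqref{H3} shows that the functionals $b_0,b_1,b_2$ on $\Pi$ are fixed non-zero multiples of each other.

Suppose that $r_1=2$ or $r_2=2$. By lemma \ref{lemma03} and \eqref{H2}, both $s_1$ and $s_2$ are then non-zero on $\Pi$. So $(r_1,r_2)$ is one of $(1,1)$, $(2,1)$, $(1,2)$, $(2,2)$.

In the last three cases $\gamma$ must send a prescribed non-zero vector to a prescribed vector. Once $e_1$, $e_2$ and $\Pi$ are given, this confines $\gamma$ to a circle. In these cases it thus suffices to prove:
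\begin{align}\label{eqn08}
\text{The possible tuples $(e_0,e_1,e_2,\Pi)$ lie in a set of dimension $\leq13$.}
\end{align}

\vspace{2mm}

\emph{Case 1: $(r_1,r_2)=(1,1)$.} Here $\Pi$ is spanned by elements $(N,0)$ and $(0,N')$. By \eqref{H2} and \eqref{H3} we have $N\in\pp_{e_1}$ and $N'\in\pp_{e_2}$, and $b_0$ vanishes on $\Pi$. So $r_0\neq2$ by lemma \ref{lemma03}. Hence $N'$ is a multiple of $N$.

We may assume that $N=\diag(1,-1,0)$ in a suitable orthonormal basis. Then $N\in\pp_{e_1}\cap\pp_{e_2}$ and $b_{e_0}(N)=0$ allow us to choose representatives
\[
e_1=(z_1,\bar z_1,0),\qquad e_2=(z_2,\bar z_2,0),\qquad e_0=(z_0,\bar z_0,z).
\]
The inner products between these three vectors are real. In particular,
\begin{align}\label{eqn09}
\operatorname{Im}\big(\langle e_0,e_1\rangle\langle e_1,e_2\rangle\langle e_2,e_0\rangle\big)=0 .
\end{align}
This equation does not depend on the choice of representatives, and it does not hold identically. So it defines a subset of $Q$ of dimension at most $14$.

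\vspace{2mm}

\emph{Case 2: $(r_1,r_2)=(2,1)$.} The case $(1,2)$ is symmetric. Write $V_1=V_F$ with $F=(f,f',f'')$ and $f\perp e_1$.

There is a non-zero $X\in\Pi$ with $X_2=0$. For this element $s_1$ and $b_1$ vanish. By lemma \ref{lemma03} we have $\delta=0$, and we may take $X=(N_F,0)$. Complete it to a basis of $\Pi$ by an element $Y=(Z_F,B)$.

Since $V_0$ is abelian, $B$ commutes with $N_F$, and so $B\in V_F$. We have $b_1(Y)=-1$. Hence $b_{e_2}(B)=1$ and $b_0(Y)\neq0$, whereas $b_0(X)=0$. It follows that $r_0=2$ and $V_0=V_F$.

Therefore $e_0$ is orthogonal to a member of $F$, and $b_{e_0}(N_F)=0$. Either $e_0=f$, or $e_0\perp f$ and its two other coordinates have equal moduli. We now count parameters:
\[
\begin{array}{c|ccccc}
\text{datum}& F& e_1& e_0& B& e_2\\ \hline
\text{dimension at most}&6&1&1&2&3
\end{array}
\]
The last entry comes from (i). The sum is $13$, which proves \eqref{eqn08}.

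\vspace{2mm}

\emph{Case 3: $(r_1,r_2)=(2,2)$.} For $i=1,2$ write $V_i=V_{F_i}$, where the first member of $F_i$ is orthogonal to $e_i$. Let $\delta_i$ and $\kappa_i$ be as in lemma \ref{lemma03}. The plane $\Pi$ is the graph of an isomorphism $\phi\colon V_1\to V_2$. We denote its matrix in the bases $Z_{F_i},N_{F_i}$ by $\Phi$. Since $\gamma$ is an isometry, \eqref{H2} and \eqref{H3} give
\[
b_{e_2}\circ\phi=-b_{e_1},\qquad \kappa_2\circ\phi=\pm\kappa_1 .
\]

If $\delta_1\neq0$, then $\delta_2\neq0$, and there are at most two possibilities for $\Phi$ given $(\delta_1,\delta_2)$. If $\delta_1=0$, then $\delta_2=0$ and
\[
\phi N_{F_1}\in\rr N_{F_2},\qquad \phi Z_{F_1}\in-Z_{F_2}+\rr N_{F_2}.
\]
So the triples $(\delta_1,\delta_2,\Phi)$ range over a fixed set of dimension at most $2$. Given $F_i$ and $\delta_i$, the point $e_i$ has at most one degree of freedom, by (ii).

The frames and the triple $(\delta_1,\delta_2,\Phi)$ determine $\Pi$, the space $V_0$, and the non-zero functional $b_1$ on $\Pi$. By \eqref{H3} they also prescribe $b_0$. So $e_0$ has at most three degrees of freedom, by (i). If $r_0=2$, it has at most one, by lemma \ref{lemma03} and (ii).

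We now distinguish the relative positions of the two frames. Note that a non-zero element of $V_1\cap V_2$ has a simple eigenvalue, and the corresponding eigenline belongs to both frames. Note also that $r_0<2$ forces $\Pi$ to contain an element $(B,-B)$ with $0\neq B\in V_1\cap V_2$.

\begin{enumerate}
\item[(a)] The frames agree up to order. Then there are finitely many choices for $F_2$ given $F_1$.

\item[(b)] The frames have exactly one common member, and $r_0=2$. Then $F_2$ has two degrees of freedom given $F_1$.

\item[(c)] The frames have exactly one common member $p$, and $r_0<2$. Again $F_2$ has two degrees of freedom. The matrix $B$ above is a multiple of $3pp^*-1$. On $(B,-B)$ the functional $b_0$ vanishes, and hence so do $b_1$ and $b_2$. This means that
\[
|\langle e_1,p\rangle|^2=|\langle e_2,p\rangle|^2=\tfrac13 .
\]
Thus $\delta_1,\delta_2\in\{\pm\frac13\}$, and only finitely many triples $(\delta_1,\delta_2,\Phi)$ occur.

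\item[(d)] The frames have no common member. Then $r_0=2$. Since $V_0=\{X+\phi X\mid X\in V_1\}$ is abelian, lemma \ref{lemma04} shows that $F_2$ has at most two degrees of freedom given $F_1$ and $\Phi$.
\end{enumerate}

Choosing the data from left to right, we arrive at the following upper bounds.
\[
\begin{array}{c|ccccc|c}
& F_1&(\delta_1,\delta_2,\Phi)&F_2&(e_1,e_2)&e_0&\text{sum}\\ \hline
\text{(a)}&6&2&0&2&3&13\\
\text{(b)}&6&2&2&2&1&13\\
\text{(c)}&6&0&2&2&3&13\\
\text{(d)}&6&2&2&2&1&13
\end{array}
\]
This proves \eqref{eqn08} in case 3.

We let $S$ be the closure of the union of the finitely many semi-algebraic subsets of $Q$ obtained in the three cases.
\end{proof}

\begin{proof}[\textsc{Proof of theorem \ref{theoA}}]
Since $\dim Q=15$, the set $S$ from proposition \ref{prop01} has measure zero. So does its preimage under the submersion $G^3\to Q$.

The points of $M_a$ which carry a plane of zero curvature form a closed set. Its full preimage under the submersion $G^3\to M_a$ lies in the preimage of $S$. Hence it has measure zero in $M_a$. At all other points every sectional curvature is positive.

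By proposition \ref{propD} the manifold $M_a$ is not formal. By the same proposition, $H^6(M_a;\zz)$ has $\ell$-torsion for a prime $\ell\geq5$ if and only if $\ell$ divides $4a^2-3$. Infinitely many primes divide some value of a non-constant integer polynomial. Each $M_a$ has torsion at only finitely many primes. So infinitely many homotopy types occur.
\end{proof}

Corollary \ref{corC} follows by applying the two statements to $M_1$.

\section{Proof of theorem \ref{theoB} and the remaining flat planes}\label{sec03}

In the homogeneous case the horizontality conditions leave only one kind of null plane.

\begin{proof}[\textsc{Proof of theorem \ref{theoB}}]
The space $M_0$ is homogeneous by lemma \ref{lemma01} and non-formal by proposition \ref{propD}. For $a=0$ condition \eqref{H3} reads $b_1=b_2=0$. By lemma \ref{lemma03} a null plane therefore has $r_1=r_2=1$. As in case 1 above, it is spanned by $(N,0)$ and $(0,N')$ with non-zero $N\in\pp_{e_1}$ and $N'\in\pp_{e_2}$. Moreover, $[N,N']=0$, since $V_0$ is abelian.

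Let $(X_1,X_2)$ be a non-zero element of a null plane. If both components are non-zero, the plane is spanned by $(X_1,0)$ and $(0,X_2)$, and so it is unique.

Suppose that $X_2=0$, and let $(0,N')$ and $(0,N'')$ each span a null plane with $(X_1,0)$. Both $N'$ and $N''$ commute with $X_1\in\pp_{e_1}$, which has distinct eigenvalues. So they commute with each other. As they lie in $\pp_{e_2}$, they are proportional, and the two planes coincide. The case $X_1=0$ is symmetric.

Thus each non-zero vector lies in at most one plane of zero curvature. Since the curvature is non-negative, this implies $\Ric_2>0$.
\end{proof}

\begin{rem}\label{rem01}
None of our metrics is positively curved. Choose $0\neq N\in\pp_{e_1}\cap\pp_{e_2}$ and, if $a\neq0$, choose $e_0$ with $b_{e_0}(N)=0$. Then $(N,0)$ and $(0,N)$ are horizontal, and their lifts to $(G\times K)^3$ commute. By a theorem of Tapp \cite{Ta09}, a horizontal plane of zero curvature in a compact Lie group with a bi-invariant metric projects to a plane of zero curvature under any Riemannian submersion.

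For $a\neq0$ this produces flat planes over the hypersurface \eqref{eqn09}, so the bound in proposition \ref{prop01} is attained. For $a=0$ it produces a flat plane at every point, since any two points of $\CP^2$ lie on a common geodesic. Note also that the metric on $M_0$ is not claimed to be invariant under the transitive action.
\end{rem}

These planes are analogous to the ones which remain on $\s^2\times\s^2$ after the diagonal deformation of \cite{Mu}. In view of \cite{BH}, \cite{GFL1} and \cite{GFL2} it seems natural to ask

\begin{ques}
Does one of the manifolds $M_a$ admit a metric of positive sectional curvature?
\end{ques}

A positive answer would disprove the formality conjecture. A negative answer for some $a\neq0$ would give a closed simply-connected manifold which admits non-negative but not positive curvature.

\appendix

\section{The cohomological computation}\label{app}

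\begin{proof}[\textsc{Proof of proposition \ref{propD}}]
Let $R$ be the Borel construction of the $T^2$-action on $\s^5\times\s^5$ given by the first two components of \eqref{eqn01}. As $T^2$ acts freely on $E$, we have, up to homotopy, a fibre bundle
\[
\SO(3)\hookrightarrow M_a\to R .
\]
Write $H^*(\B T^2;\zz)=\zz[\sigma,\tau]$, where $\sigma$ and $\tau$ correspond to the characters $r$ and $t$. Then $R$ is the fibre product over $\B T^2$ of the sphere bundles of two complex vector bundles $W$ and $W'$. Their Chern roots are
\[
(\sigma+a\tau,\ \sigma,\ \sigma)\qquad\text{and}\qquad(\sigma+(a+1)\tau,\ \sigma+\tau,\ \sigma+\tau),
\]
and their Euler classes are
\[
\chi=\sigma^2(\sigma+a\tau),\qquad \chi'=(\sigma+\tau)^2(\sigma+(a+1)\tau).
\]

Over $R$ both $W$ and $W'$ split off a trivial line. The complements $\xi^\perp$ and $\eta^\perp$ have rank two and the same Chern classes as $W$ and $W'$. The bundle $M_a\to R$ is the bundle of oriented isometries between the two associated real bundles of rank three. Such a bundle is pulled back from the diagonal $\B\SO(3)\to\B\SO(3)\times\B\SO(3)$.

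Once $2$ is inverted, $\SO(3)$ is a cohomology $3$-sphere. Up to a unit, the Euler class of our bundle is then the difference of the two first Pontryagin classes $c_1^2-4c_2$. For $W$ we compute
\[
c_1^2-4c_2=(3\sigma+a\tau)^2-4(3\sigma^2+2a\sigma\tau)=-3\sigma^2-2a\sigma\tau+a^2\tau^2 .
\]
For $W'$ we replace $\sigma$ by $\sigma+\tau$. The difference is $xy$, where
\[
x=6\sigma+(2a+3)\tau,\qquad y=\tau .
\]

Over $\zz[\frac16]$ we may use $x,y$ as generators in place of $\sigma,\tau$. Evaluating at $(\sigma,\tau)=(1,0)$ and at $(\sigma,\tau)=(-2a-3,6)$, we obtain the following congruences modulo $xy$:
\begin{align}\label{eqn10}
\begin{split}
216\,\chi&\equiv x^3+(2a+3)^2(4a-3)\,y^3,\\
216\,\chi'&\equiv x^3+(2a-3)^2(4a+3)\,y^3 .
\end{split}
\end{align}
The two coefficients of $y^3$ differ by $18(4a^2-3)$.

By the three Gysin sequences, $H^6(M_a;\zz[\frac16])$ is the quotient of the module of cubic forms in $x,y$ by $x^2y$, $xy^2$, $\chi$ and $\chi'$. By \eqref{eqn10} this quotient is $\zz[\frac16]/(4a^2-3)$.

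Rationally, $M_a$ is obtained from $\B T^2$ by three orientable fibrations with odd-dimensional spheres as fibres. So it has a Sullivan model with closed generators $x,y$ and three odd generators whose differentials are $xy$, $\chi$ and $\chi'$ (see \cite{FHT}, section 15). Since $4a^2-3\neq0$, the congruences \eqref{eqn10} allow us to change the two generators of degree five so that
\[
\dif u=xy,\qquad \dif v=x^3,\qquad \dif w=y^3 .
\]
This model is minimal.

The Massey product $\langle y,x,x^2\rangle$ is defined. Up to sign it is represented by the cocycle
\[
x^2u-yv
\]
of degree seven. Every element of degree six is a polynomial in $x,y$, and hence closed. So this cocycle is not exact. The differential is injective in degrees three and five, so $H^3(M_a;\qq)=H^5(M_a;\qq)=0$. Hence the indeterminacy $y\cdot H^5+x^2\cdot H^3$ vanishes, and the Massey product does not contain zero.
\end{proof}

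\end{document}
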